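# Cutoff for non-negatively curved chains from one lazy step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pedrotti and Salez proved that finite Markov chains with non-negative Bakry–Émery curvature and symmetric support exhibit cutoff as soon as $t_{\rm mix}\gg t_{\rm mls}\log\log d$. They apply the local Poincaré inequality to the logarithm of the heat kernel. This requires a Lipschitz estimate for that function, and then a bound on the diameter. We apply it instead to the log-density *after one extra lazy step*. Whatever the current law, the energy of this function is at most $O(\log d)$ times the entropy lost in the step. Both auxiliary estimates become unnecessary, and what remains is a short, self-contained proof of the full theorem.

## 1. The theorem

Let $T$ be an irreducible stochastic matrix on a finite set $\mathbb X$ with at least two points. Let $\pi$ be its stationary law, $L=T-I$ and $P_t=e^{tL}$. Reversibility is not assumed. For a function $g$ and a probability measure $\mu$ on $\mathbb X$, write $\mu[g]=\sum_x\mu(x)g(x)$ and

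$$
\Gamma g(x)=\frac12\sum_yT(x,y)\big(g(y)-g(x)\big)^2,\qquad
\operatorname{Ent}(\mu)=\mu\Big[\log\frac\mu\pi\Big],
$$

$$
\operatorname{tv}(\mu)=\max_{A\subseteq\mathbb X}|\mu(A)-\pi(A)|=1-\sum_x\min\{\mu(x),\pi(x)\}.
$$

The two hypotheses are non-negative curvature and symmetric support:

$$
\Gamma P_tg\le P_t\Gamma g\quad\text{for all $g$ and all $t\ge0$},\tag{C}
$$

$$
T(x,y)>0\ \Longrightarrow\ T(y,x)>0.\tag{S}
$$

The *degree* is $d=\max\{1/T(x,y):T(x,y)>0\}$. The *inverse modified log-Sobolev constant* $t_{\rm mls}$ is the smallest number such that

$$
\operatorname{Ent}(\mu P_t)\le e^{-t/t_{\rm mls}}\operatorname{Ent}(\mu)\quad\text{for all $\mu$ and all $t\ge 0$}.
$$

Given an arbitrary non-empty set $S\subseteq\mathbb X$ of starting points, put

$$
t_{\rm mix}(\varepsilon)=\max_{o\in S}\ \min\{t\ge0:\operatorname{tv}(P_t(o,\cdot))\le\varepsilon\}.
$$

**Theorem 1** (Pedrotti–Salez [1, Theorem 1]). *Consider a sequence of triples $(\mathbb X,T,S)$ satisfying* (C) *and* (S). *Suppose that for some $\delta\in(0,1)$,*

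$$
\frac{t_{\rm mix}(\delta)}{t_{\rm mls}\log\log d}\longrightarrow+\infty .
$$

*Then $t_{\rm mix}(1-\varepsilon)/t_{\rm mix}(\varepsilon)\to1$ for every $\varepsilon\in(0,1)$.*

For $d<3$, we read $\log\log d$ as $\log\log3$. Some such convention is implicit in [1], and is necessary (Remark 4).

We deduce Theorem 1 from the following bound. It says that soon after the total variation distance moves away from $1$, the entropy is only $O(\log d)$. Throughout,

$$
\Lambda=2+\log(2d^2).
$$

**Theorem 2.** *Assume* (C) *and* (S). *Let $o\in\mathbb X$ and $\mu_t=P_t(o,\cdot)$. If $\operatorname{tv}(\mu_{t_0})\le1-\varepsilon$ for some $t_0\ge0$ and $\varepsilon\in(0,1)$, then for every $s>0$,*

$$
\operatorname{Ent}(\mu_{t_0+s})\le\frac{3\Lambda}{\varepsilon}\Big(1+\frac{t_0}{s}\Big).
$$

## 2. Previous work and what is new

**The known proof.** The proof in [1] follows Salez's varentropy method [2, 3], which is surveyed in [4]. It bounds the variance of $\log(\mu_t/\pi)$ by the entropy dissipation, using the local Poincaré inequality and an approximate chain rule. The loss in that chain rule is the Lipschitz constant of $\log(\mu_t/\pi)$. Controlling this constant takes three further results:

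1. a pointwise gradient estimate for the heat kernel, valid once $t$ exceeds a quarter of the diameter [2, Lemma 10];
2. its extension to smaller times [1, Lemma 3];
3. a bound on the diameter in terms of $t_{\rm mls}$ and $d$ [1, Lemma 4], which uses Herbst's concentration argument, a lower bound on $\min\pi$, and a reduction to lazy reversible chains.

A reverse Pinsker inequality [2, Lemma 8] then yields a differential inequality for the entropy.

**Later work.** To my knowledge, this is still the only proof of Theorem 1 in full generality.

- The transport approach of Pedrotti and Salez [5] avoids varentropy, but is restricted to smooth spaces.
- Their short $\chi^2$ argument [6] bounds the mixing window by the inverse of a local Poincaré constant, and hence by $O(1/\kappa)$ when the curvature $\kappa$ is positive. This covers several examples of [1], but the curvature bound is void at $\kappa=0$.
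- Blachar, Hermon and Salez [7] obtain a sharp criterion for random walks on abelian groups.
- Okamura [8] relaxes (S) in the varentropy method by adapting the gradient estimate in item 1.

**What is new.** We change the test function. With $K=(I+T)/2$, we use

$$
\log\frac{\mu_tK}{\pi}\qquad\text{in place of}\qquad\log\frac{\mu_t}{\pi}.
$$

Comparing $\mu_t(y)$ with $\mu_t(x)$ for neighbours $x,y$ takes a heat-kernel estimate. Comparing $\mu_tK(y)$ with $\mu_t(x)$ is trivial, since $\mu_tK(y)\ge\mu_t(x)K(x,y)$. The lemma below shows that the trivial comparison is enough.

As a result, items 1–3 are removed, and nothing replaces them. No Lipschitz constant, graph distance, diameter or sub-Gaussian bound appears. The constant $t_{\rm mls}$ enters only at the very end, through its definition. The proof also gives a slightly better window than [1] and extends to chains without symmetric support (Remarks 2 and 3).

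**What is borrowed.** Turning the local Poincaré inequality [9] into a differential inequality for the entropy is Salez's idea [3]. The overlap measure $\nu$ in Step 3 comes from [5, 6], and that step plays the role of [2, Lemma 8]. The scalar inequality (1) is a version of the one behind [1, Lemma 2]; similar bounds for bounded likelihood ratios are classical in statistics [10]. Short-time smoothing also replaces the chain rule in the log-Harnack inequality of Ding, Liu and Zhou [11, Section 3]. Their argument gives a constant of order $d$, which would be too large here.

Everything we need is proved below, except for textbook facts: the inequalities of Jensen, Cauchy–Schwarz and Pinsker ($2\operatorname{tv}^2\le\operatorname{Ent}$), and the monotonicity of $t\mapsto\operatorname{tv}(\mu P_t)$.

## 3. The proof

### 3.1. One lazy step

We use the elementary inequality

$$
z^2\le\big(2+\max\{z,0\}\big)\,(e^{-z}-1+z)\qquad(z\in\mathbb R).\tag{1}
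$$

For $z\le0$, it says $e^{-z}\ge1-z+z^2/2$. For $z\ge0$, it rearranges to $(2+z)e^{-z}\ge2-z$. This holds because the two sides agree at $0$ and the left side has derivative $-(1+z)e^{-z}\ge-1$.

**Lemma.** *Assume* (S). *Let $\mu$ be any probability measure with full support, $K=(I+T)/2$ and $g=\log(\mu K/\pi)$. Then*

$$
\mu[\Gamma g]\le2\Lambda\,\big(\operatorname{Ent}(\mu)-\operatorname{Ent}(\mu K)\big).
$$

*Proof.* Let $(X,Y)$ have law $\mu(x)K(x,y)$, and set

$$
Z=\log\frac{\mu(X)}{\pi(X)}-g(Y).
$$

Since $Y$ has law $\mu K$, and since $\pi K=\pi$,

$$
\mathbb E[Z]=\operatorname{Ent}(\mu)-\operatorname{Ent}(\mu K),\qquad
\mathbb E[e^{-Z}]=\sum_{x,y}\pi(x)K(x,y)\frac{\mu K(y)}{\pi(y)}=1 .
$$

Suppose $K(x,y)>0$. Then $\mu K(y)\ge\mu(x)K(x,y)\ge\mu(x)/(2d)$. Also $\pi(x)\ge\pi(y)/d$: this is trivial if $x=y$, and otherwise follows from $\pi(x)\ge\pi(y)T(y,x)$ and (S). Hence

$$
e^Z=\frac{\mu(X)}{\mu K(Y)}\cdot\frac{\pi(Y)}{\pi(X)}\le2d^2.\tag{2}
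$$

By (1) and (2),

$$
\mathbb E[Z^2]\le\Lambda\,\mathbb E[e^{-Z}-1+Z]=\Lambda\,\mathbb E[Z].
$$

Finally, $\frac12(g(y)-g(x))^2\le(c-g(x))^2+(c-g(y))^2$ for any real $c$. Averaging over $y$ with weights $T(x,y)$ gives

$$
\Gamma g(x)\le2\sum_yK(x,y)\big(c-g(y)\big)^2 .
$$

Take $c=\log(\mu(x)/\pi(x))$ and average over $x$ with weights $\mu(x)$. This gives $\mu[\Gamma g]\le2\,\mathbb E[Z^2]\le2\Lambda\,\mathbb E[Z]$. ∎

### 3.2. Proof of Theorem 2

Let $H(t)=\operatorname{Ent}(\mu_t)$. By irreducibility, $\mu_t$ has full support for $t>0$. So $H$ is continuous on $[0,\infty)$ and smooth on $(0,\infty)$. Fix $t>t_0$ and put $g=\log(\mu_tK/\pi)$.

**Step 1: curvature bounds the variance by the energy.** For $0\le r\le t$, the identity $L(h^2)-2hLh=2\Gamma h$ and (C) give

$$
\frac{\mathrm d}{\mathrm dr}\,\mu_r\big[(P_{t-r}g)^2\big]=2\mu_r[\Gamma P_{t-r}g]\le2\mu_r[P_{t-r}\Gamma g]=2\mu_t[\Gamma g].
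$$

Integrate over $[0,t]$. Since $\mu_0$ is a point mass, we obtain the local Poincaré inequality

$$
\operatorname{Var}_{\mu_t}(g)\le2t\,\mu_t[\Gamma g].
$$

**Step 2: the lemma bounds the energy by the dissipation.** We have $\mu_tK=\mu_t+\frac12\frac{\mathrm d}{\mathrm dt}\mu_t$. The convex function $\operatorname{Ent}$ lies above its tangent at $\mu_t$, so $\operatorname{Ent}(\mu_tK)\ge H(t)+\frac12H'(t)$. Together with the lemma and Step 1, this gives

$$
\operatorname{Var}_{\mu_t}(g)\le-2\Lambda t\,H'(t).\tag{3}
$$

In particular, $H'(t)\le 0$.

**Step 3: the overlap with $\pi$ bounds the entropy by the variance.** Let $\nu$ be the probability measure proportional to $\min\{\mu_t,\pi\}$. Since $\operatorname{tv}(\mu_t)\le1-\varepsilon$, we have $\nu\le\pi/\varepsilon$ and $\nu\le\mu_t/\varepsilon$. By Jensen's inequality and $\pi[e^g]=1$,

$$
\nu[g]\le\log\nu[e^g]\le\log(1/\varepsilon).
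$$

By Cauchy–Schwarz,

$$
\mu_t[g]-\nu[g]\le\sqrt{\nu\big[(g-\mu_t[g])^2\big]}\le\sqrt{\operatorname{Var}_{\mu_t}(g)/\varepsilon}.
$$

Since $\mu_tK\ge\mu_t/2$, we also have $H(t)\le\mu_t[g]+\log2$. Add these three inequalities and use (3). The function $u=H-\log(2/\varepsilon)$ then satisfies

$$
u(t)\le\sqrt{-2\Lambda t\,u'(t)/\varepsilon}\qquad\text{for all }t>t_0.\tag{4}
$$

**Step 4: integration.** Let $t_1=t_0+s$. If $u(t_1)>0$, then $u>0$ on $[t_0,t_1]$, because $u$ is non-increasing. By (4), $(1/u)'\ge\varepsilon/(2\Lambda t_1)$ on $(t_0,t_1)$, so $1/u(t_1)\ge\varepsilon s/(2\Lambda t_1)$. Thus, whatever the sign of $u(t_1)$,

$$
H(t_1)\le\log\frac2\varepsilon+\frac{2\Lambda}{\varepsilon}\Big(1+\frac{t_0}s\Big).
$$

The theorem follows, since $\log(2/\varepsilon)\le2/\varepsilon\le\Lambda/\varepsilon$. ∎

### 3.3. Proof of Theorem 1

Fix $\varepsilon\in(0,1/2)$, and set

$$
t_0=t_{\rm mix}(1-\varepsilon),\qquad
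w=t_{\rm mls}\log\Big(\frac{5\Lambda}{\varepsilon^3}\Big(1+\frac{t_0}{t_{\rm mls}}\Big)\Big)\ \ge\ t_{\rm mls}.
$$

For any $o\in S$, apply Theorem 2 with $s=t_{\rm mls}$. Then use the definition of $t_{\rm mls}$ over the remaining time $w-t_{\rm mls}$:

$$
\operatorname{Ent}(\mu_{t_0+w})\le\frac{3\Lambda}\varepsilon\Big(1+\frac{t_0}{t_{\rm mls}}\Big)e^{1-w/t_{\rm mls}}=\frac{3e}5\,\varepsilon^2\le2\varepsilon^2.\tag{5}
$$

By Pinsker's inequality, $\operatorname{tv}(\mu_{t_0+w})\le\varepsilon$. Since $o\in S$ was arbitrary,

$$
t_{\rm mix}(\varepsilon)-t_{\rm mix}(1-\varepsilon)\le w.\tag{6}
$$

Now let $\tau=t_{\rm mix}(\delta)$ and $R=\tau/t_{\rm mls}$. The hypothesis gives $R\to\infty$ and $\log\Lambda=o(R)$. If $\varepsilon<\min\{\delta,1-\delta\}$, then $t_{\rm mix}(1-\varepsilon)\le\tau\le t_{\rm mix}(\varepsilon)$, and so

$$
\frac w\tau\le\frac{\log(5/\varepsilon^3)+\log\Lambda+\log(1+R)}{R}\longrightarrow0 .
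$$

By (6) and monotonicity, $t_{\rm mix}(a)/\tau\to1$ for every $a\in[\varepsilon,1-\varepsilon]$. As $\varepsilon$ is arbitrarily small, this holds for every $a\in(0,1)$, which proves the theorem. ∎

## 4. Remarks

The proof above does not depend on these remarks.

**Remark 1 (why the lazy step matters).** For the usual test function $\log(\mu/\pi)$, no constant depending only on $d$ bounds the energy by the entropy dissipation. Take two states, $T\equiv1/2$, $\mu=(1-p,p)$ and $\ell=\log\frac{1-p}p$. The energy is $\mu[\Gamma\log(\mu/\pi)]=\ell^2/4$. The dissipation is $-\mu[L\log(\mu/\pi)]=(1-2p)\ell/2$. Their ratio diverges as $p\to0$. This is why [1] needs regularity of $\mu_t$, whereas our lemma holds for every fully supported $\mu$.

**Remark 2 (the finer conclusions of [1]).** The proof in [1] gives the window bound

$$
t_{\rm mls}\log\Big(\frac{120\log d}{\varepsilon^{4}}\Big(2+\frac{t_0}{t_{\rm mls}}\Big)\Big).
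$$

For $d\ge2$ we have $\Lambda\le6\log d$, so (6) is slightly stronger.

Cutoff in relative entropy [1, Remark 1] also follows. For fixed $h>0$, define $t_{\rm ent}(h)$ like $t_{\rm mix}$, with $\operatorname{Ent}$ in place of $\operatorname{tv}$. Taking $\varepsilon$ small in (5) gives $t_{\rm ent}(h)\le\tau+o(\tau)$. The Bretagnolle–Huber inequality $\operatorname{tv}\le1-\frac12e^{-\operatorname{Ent}}$ [12] gives $t_{\rm ent}(h)\ge t_{\rm mix}(1-\frac12e^{-h})=\tau+o(\tau)$.

**Remark 3 (dropping symmetric support).** Assumption (S) and the parameter $d$ entered only through (2). For any irreducible $T$, let

$$
d^*=\max\Big\{\frac{\pi(y)}{\pi(x)T(x,y)}:T(x,y)>0\Big\}
$$

be the degree of the time-reversed chain. The bound $\mu K(y)\ge\mu(x)K(x,y)$ alone gives $e^Z\le2d^*$. Hence *Theorems 1 and 2 hold under* (C) *alone, with $d^*$ in place of $d$ and $\Lambda=2+\log(2d^*)$.* Under (S) we have $d^*\le d^2$, so this contains Theorem 1. If $\pi$ is uniform, as for any random walk on a finite group, then $d^*=d$, and (S) can simply be deleted from Theorem 1.

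**Remark 4 (the convention for $d<3$).** Read literally, the hypothesis of Theorem 1 forces $d>e$ eventually. It is then equivalent to our reading unless $d$ accumulates at $e$, where $\log\log d$ vanishes. That degenerate case must be excluded. Indeed, the two-state chains with $T(0,1)=T(1,0)=1/d$ and $d\downarrow e$ satisfy (C) and (S). They are time changes of one another, so $t_{\rm mix}(1/4)/t_{\rm mls}$ is a positive constant. The literal hypothesis holds, yet there is no cutoff.
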